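\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\bH}{{\mathbb H}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\til}{\widetilde}

\begin{document}

\title[Almost minimizing rays and multiple points]{Almost minimizing rays and multiple points in degenerate 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{30F40, 57M50}

\begin{abstract}
A theorem of Lecuire and Mj asserts that almost minimizing rays in a degenerate hyperbolic 3-manifold land exactly at the multiple points of the Cannon-Thurston map. We show that this is false for every such manifold, and that the inclusion retained in their erratum is false in general. We give short proofs of what remains true.
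\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Horocycles on a closed hyperbolic surface are dense, by a theorem of Hedlund \cite{hedlund}. In infinite volume this can fail even when the limit set is the whole sphere. Eberlein \cite{eberlein} found the obstruction: a horosphere then fails to be dense precisely when the ray pointing to its center is almost minimizing. We consider these rays in {\bf degenerate} 3-manifolds $M=\bH^3/G$. Here this means that $G$ is a finitely generated torsion-free Kleinian group without parabolics, of infinite covolume, whose limit set is $\bS^2$.

Such a group is word hyperbolic, and by work of Mj \cite{mj-split,mj-kl} it has a Cannon-Thurston map $\partial i:\partial G\to\bS^2$. Let $\Lambda_m$ be the set of points with at least two preimages, $\Lambda_H$ the horospherical limit set, and $\Lambda_H^c=\bS^2\setminus\Lambda_H$. Lecuire and Mj \cite[Theorem 1.3]{lm} state that
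\begin{equation}\tag{$*$}
\Lambda_m=\Lambda_H^c=\{\text{endpoints of lifts of almost minimizing rays}\}.
\end{equation}
The second equality is classical. In an erratum prompted by Farre and Minsky \cite[Section 7]{lm}, the authors withdraw the inclusion $\Lambda_m\subset\Lambda_H^c$, which they suspect to be false, and retain $\Lambda_H^c\subset\Lambda_m$.

We do not give a simpler proof of $(*)$ or of the retained inclusion, because neither is true.

\begin{theorem}\label{never} (See Section \ref{sec-never}.)
For every degenerate hyperbolic 3-manifold, $\Lambda_m\cap\Lambda_H\neq\emptyset$. Thus $(*)$ holds for no degenerate manifold.
\end{theorem}

\begin{theorem}\label{disjoint} (See Section \ref{sec-disjoint}.)
There is a degenerate manifold, the infinite cyclic cover of a closed fibered hyperbolic 3-manifold, for which $\Lambda_m$ and $\Lambda_H^c$ are nonempty and disjoint. In particular $\Lambda_H^c\not\subset\Lambda_m$.
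\end{theorem}

What can be kept is the following, and each item takes a few lines to prove. We write $(\cdot|\cdot)$ for the Gromov product at the identity in a word metric on $G$.

\begin{theorem}\label{survives} (See Section \ref{sec-limit}.)
Let $M$ be degenerate and let $r$ be a geodesic ray in $\bH^3$ landing at $z$.
\begin{enumerate}
\item $z\in\Lambda_H^c$ if and only if $r$ is almost minimizing.
\item If $z\in\Lambda_m$, then $r$ is exiting.
\item Suppose there are $t_n\to\infty$ and distinct $g_n\in G$ such that $d(r(t_n),g_nr(t_n))$ and $(g_n|g_n^{-1})$ are bounded. Then $z\in\Lambda_m$.
\end{enumerate}
\end{theorem}

Item (1) goes back to Eberlein and O'Neill \cite{eo}. Item (2) is also known; see Jeon, Kapovich, Leininger and Ohshika \cite{jklo} and the references there. Item (3) is extracted from the argument for $\Lambda_H^c\subset\Lambda_m$ in \cite{lm}. The bound on $(g_n|g_n^{-1})$ is what that argument tacitly assumes (Section \ref{gap}).

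Theorem \ref{never} comes from a rescaling argument. If all multiple points were non-horospherical, the first return maps of an ending lamination would yield elements of $G$ that look like Euclidean isometries at every small scale. This would trap an almost minimizing ray in a Margulis tube.

Theorem \ref{disjoint} compares two fibrations of one closed manifold. A ray landing at a multiple point follows the pseudo-Anosov flow, so it advances in the same direction for all fibrations of a fibered face. We arrange that this makes it too slow to be almost minimizing. The closest earlier work is that of Farre, Landesberg and Minsky \cite{flm}, who relate almost minimizing rays in $\Z$-covers to the stretch laminations of circle-valued Lipschitz maps, and of Rudd \cite{rudd}, who shows that such a lamination can consist of Dehn filling cores. The idea of making a short core the fastest route through a cyclic cover is Rudd's. We know of no earlier counterexample to either inclusion. The results of \cite{lm} on thick and thin rays are a separate matter and are not treated here.

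\section{Limit sets}\label{sec-limit}

\noindent{\bf Convention:} $M=\bH^3/G$ is degenerate, $\Pi:\bH^3\to M$ is the covering map, and rays have unit speed. Statements of \cite{lm} are numbered as in the arXiv version containing the erratum.

\subsection{Almost minimizing rays}

\begin{defn}
A ray $r$ in $\bH^3$ is {\bf exiting} if $\Pi\circ r$ is proper, and {\bf almost minimizing} if $t-d_M(\Pi r(0),\Pi r(t))$ is bounded. A point $z\in\bS^2$ lies in the {\bf horospherical limit set} $\Lambda_H$ if an orbit $Go$ meets every horoball at $z$. This does not depend on $o\in\bH^3$.
\end{defn}

\begin{proof}[Proof of Theorem \ref{survives}(1)]
Put $o=r(0)$. The Busemann function of $r$ is $b_z(x)=\inf_t\,(d(x,r(t))-t)$. Exchanging two infima gives
$$\inf_{g\in G} b_z(go)=\inf_{t\ge0}\,\big(d_M(\Pi o,\Pi r(t))-t\big).$$
The left side is finite exactly when $z\notin\Lambda_H$, and the right side exactly when $r$ is almost minimizing.
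\end{proof}

Since $M$ is complete and noncompact, it contains a minimizing ray. Hence $\Lambda_H^c\neq\emptyset$.

Let $\|g'(z)\|=e^{-b_z(g^{-1}o)}$ be the derivative of $g$ in the round metric on $\bS^2$ seen from $o$, and set
$$F(z)=\sup_{g\in G}\|g'(z)\|\in[1,\infty].$$
Then $F$ is lower semicontinuous and is finite exactly on $\Lambda_H^c$. By the chain rule,
\begin{equation}\label{cocycle}
\|g'(z)\|=F(z)/F(gz)\qquad (z\in\Lambda_H^c,\ g\in G).
\end{equation}

\subsection{Ends and Cannon-Thurston maps}\label{ends}

By tameness \cite{agol,cg}, $M$ has a compact core $K$ whose complement is a product. We identify $\partial G$ with the Gromov boundary of the universal cover $\til K$. Each component $S$ of $\partial K$ is a closed surface, which we give a hyperbolic metric. A {\bf meridian} is an essential simple closed curve on $S$ that is null-homotopic in $K$.

The surface $S$ carries an {\bf ending lamination} $\LL$, with the following standard properties \cite{thurston-notes,bonahon,canary}. It is minimal and filling: it has no closed leaf, every half-leaf is dense, and its complementary regions are ideal polygons. It supports a transverse measure $\mu$. If $S$ is compressible, then $\mu$ lies in the Masur domain, so the intersection numbers $\iota(m,\mu)$ with meridians $m$ have a positive lower bound.

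We need the following facts about the map that defines $\Lambda_m$. They are also the starting point of \cite{lm}, and they say nothing about horoballs.

\begin{theorem}\label{ct} \cite{ct,mj-split,mj-kl}
The orbit map $g\mapsto go$ extends continuously to $G\cup\partial G$, with equivariant boundary map $\partial i:\partial G\to\bS^2$.
\begin{enumerate}
\item The two ends of any lift to $\til K$ of a leaf of $\LL$ have the same image under $\partial i$.
\item If $G$ is the fiber group of a closed fibered hyperbolic 3-manifold, then every point of $\Lambda_m$ is the image of the endpoint of a half-leaf of the lifted stable or unstable foliation of the monodromy.
\end{enumerate}
\end{theorem}

\subsection{Relations that do hold}

We use the convergence property, in $G\cup\partial G$ and in $\bH^3\cup\bS^2$: if $g_n$ and $g_n^{-1}$ move a base point towards boundary points $p$ and $q$ respectively, then $g_nx_n\to p$ whenever $x_n\to x\neq q$. We pass to subsequences freely.

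\begin{proof}[Proof of Theorem \ref{survives}(2)]
If $r$ is not exiting, there are $t_n\to\infty$ and $g_n\in G$ with $g_nr(t_n)$ bounded. The rays $g_nr$ converge to a line, so $g_nr(0)$ and $g_nz$ have different limits. Let $g_n\to\xi$ and $g_n^{-1}\to\eta$ in $\partial G$. If $z$ had a preimage other than $\eta$, then $g_nz\to\partial i(\xi)=\lim g_nr(0)$. So $z\notin\Lambda_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{survives}(3)]
Let $g_n\to\xi$ and $g_n^{-1}\to\eta$. Then $\xi\neq\eta$, since $(g_n|g_n^{-1})$ is bounded. In $\bH^3$ we have $g_no\to p=\partial i(\xi)$ and $g_n^{-1}o\to q=\partial i(\eta)$. If $p\neq q$, the translation lengths of the $g_n$ tend to infinity, contrary to hypothesis. Hence $p=q\in\Lambda_m$. Both $r(t_n)$ and $g_nr(t_n)$ tend to $z$, so the convergence property forces $z=p$.
\end{proof}

\section{Multiple points in the horospherical limit set}\label{sec-never}

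Fix $S$ and $\LL$ as in Section \ref{ends}. Let $\rho:\pi_1(S)\to G$ and $e:\til S=\bH^2\to\til K$ be induced by inclusion, and let $\til\LL\subset\til S$ be the preimage of $\LL$.

\subsection{Paths of multiple points}

The first lemma is standard, and is immediate when $G$ is a surface group. The surgery argument for compressible $S$ goes back to Otal \cite{otal}.

\begin{lemma}\label{qg}
The map $e$ sends the leaves of $\til\LL$ to uniform quasigeodesics of $\til K$.
\end{lemma}

\begin{proof}
If $S$ is incompressible, then $e$ is a quasi-isometric embedding. Indeed, $K$ admits a convex cocompact structure by Thurston's hyperbolization theorem \cite{kapovich}, and the boundary subgroups of such a structure are convex cocompact.

Otherwise let $\delta=\inf_m\iota(m,\mu)>0$, and choose a geodesic meridian $m$ with $\iota(m,\mu)<2\delta$. It bounds a disc $\Delta\subset K$, whose lifts are dual to a tree. Suppose that the image of a leaf backtracks in this tree. Then some leaf segment $\kappa$, meeting $m$ only at its endpoints, is homotopic into $\Delta$ rel endpoints. Joining $\kappa$ to each of the two arcs of $m$ gives two simple closed curves, null-homotopic in $K$. They are essential in $S$ because there are no geodesic bigons. So they are meridians, and their intersection numbers with $\mu$ sum to at most $\iota(m,\mu)<2\delta$. This is impossible.

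Thus a leaf crosses each lift of $\Delta$ at most once. The lifts are uniformly separated, and by minimality every sufficiently long leaf segment crosses $m$. The lemma follows.
\end{proof}

For $x\in\til\LL$, the leaf through $x$ therefore has two distinct endpoints in $\partial G$, depending continuously on $x$. By Theorem \ref{ct}(1) they have a common image
$$\zeta(x)\in\Lambda_m.$$
The map $\zeta$ is continuous, $\rho$-equivariant and constant on leaves. Adjacent sides of a complementary polygon are asymptotic, so $\zeta$ is constant on the boundary of the polygon. Extend it by this constant to the interior. Then $\zeta$ is continuous on every geodesic arc transverse to $\til\LL$.

\subsection{First returns}

Fix a compact geodesic arc $I_0\subset\til S$ that crosses $\til\LL$, has its endpoints off $\til\LL$, and embeds in $S$. Since $\LL$ has no closed leaf, return times to $I_0$ tend to infinity as $I_0$ shrinks. By Lemma \ref{qg} we may thus take $I_0$ so short that $\rho(\gamma)\neq\rho(\gamma')$ whenever one leaf meets two distinct translates $\gamma I_0$ and $\gamma'I_0$.

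\begin{lemma}\label{returns}
There is an integer $Q$ with the following property. For each subarc $I\subset I_0$ whose interior meets $\til\LL$, there is a list of at most $Q$ pairs $(g_1,g_2)$ of elements of $G$ such that
\begin{enumerate}
\item for each pair, $1,g_1,g_2$ are distinct;
\item for each $w\in\zeta(I)$, some pair satisfies $g_1w,\,g_2w\in\zeta(I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $w=\zeta(x)$ with $x\in I\cap\til\LL$. Follow the leaf from $x$ in either direction, and let $\gamma I$ and $\gamma\gamma'I$ be the next two translates of $I$ that it meets. Then $g_1=\rho(\gamma)^{-1}$ and $g_2=\rho(\gamma\gamma')^{-1}$ send $w$ into $\zeta(I)$. A leaf meets each translate at most once, so (1) holds by the choice of $I_0$.

To count the pairs, collapse the image of $I$ in $S$ to a point. The first return segments of $\LL$ become essential simple loops, disjoint away from that point. By Euler characteristic they represent at most $12\operatorname{genus}(S)-6$ elements of $\pi_1(S)$, counting both orientations. Both $\gamma$ and $\gamma'$ are among these elements.
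\end{proof}

\subsection{Rescaling}

Working at a continuity point of a semicontinuous function is a device familiar from the Gottschalk-Hedlund theorem, and zooming in at such a point is familiar from the rigidity arguments of Sullivan and Tukia.

\begin{proof}[Proof of Theorem \ref{never}]
Suppose that $\Lambda_m\subset\Lambda_H^c$. Then $F\circ\zeta$ is finite and lower semicontinuous on the compact set $I_0\cap\til\LL$. By Baire's theorem it has a point of continuity $x_0$. Use the upper half-space $\C\times(0,\infty)$, with $o=(0,1)$ and $\zeta(x_0)=0$.

Since $F$ is infinite at loxodromic fixed points, no nontrivial element of $G$ fixes $0$. By Lemma \ref{returns}, $\zeta$ is therefore not constant on any arc centered at $x_0$. For small $s>0$, let $I_s\subset I_0$ be the smallest closed arc centered at $x_0$ with $\max_{I_s}|\zeta|=s$. These arcs shrink to $x_0$ as $s\to0$.

\medskip
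\noindent{\bf Three points with the same returns.}
The connected set $\zeta(I_s)=\zeta(I_s\cap\til\LL)$ contains a point of each modulus $ks/2Q$, $k=0,\dots,2Q$. Three of these points, say $sw_1,sw_2,sw_3$, share a pair $(g_1,g_2)$ from Lemma \ref{returns}. Put $g_0=1$ and $h_j(w)=g_j(sw)/s$ for $j=0,1,2$. All of these depend on $s$. The points $w_k$ are $1/2Q$-separated, and
\begin{equation}\label{unit}
|h_j(w_k)|\le1,\qquad |h_j'(w_k)|\to1\ \text{ as } s\to0.
\end{equation}
The limit follows from \eqref{cocycle} and the choice of $x_0$, since the round metric is asymptotically a constant multiple of the Euclidean metric near $0$.

Take any sequence $s\to0$. M\"obius maps satisfy
$$|h(w)-h(w')|^2=|h'(w)|\,|h'(w')|\,|w-w'|^2.$$
So along a subsequence each triple $(h_j(w_k))_k$ converges to a triple of distinct points. Hence the $w_k$ converge to distinct points $W_k$, and the $h_j$ converge to M\"obius maps $H_j$. By \eqref{unit}, $|H_j(W_k)|\le1$ and $|H_j'(W_k)|=1$.

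\medskip
\noindent{\bf A Euclidean isometry.}
If the pole $p_j=H_j^{-1}(\infty)$ is finite, then $|H_j'(w)|$ is a constant multiple of $|w-p_j|^{-2}$. In that case $p_j$ is equidistant from $W_1,W_2,W_3$, and at most one point of $\C$ has this property. So $p_0,p_1,p_2$ take at most two values, and $p_j=p_l$ for some $j\neq l$. The map $H_jH_l^{-1}$ fixes $\infty$ and sends $H_l(W_1)$ to $H_j(W_1)$ with derivative of modulus one. Thus
$$H_jH_l^{-1}(w)=uw+v,\qquad |u|=1,\quad |v|\le2.$$
For any $R>0$, it moves $(0,R)\in\bH^3$ to $(v,R)$, a distance of at most $2/R$.

\medskip
\noindent{\bf Conclusion.}
Fix $R$ with $3/R$ below the Margulis constant. Far along the subsequence, the nontrivial element $g_jg_l^{-1}$ moves $(0,Rs)$ by less than $3/R$. The sequence was arbitrary, so $\Pi(0,Rs)$ lies in the thin part of $M$ for all small $s$. A tail of the ray from $o$ to $0$ thus projects into a single component of the thin part. As $G$ has no parabolics, this component is a bounded tube. But the ray is almost minimizing by Theorem \ref{survives}(1). This is a contradiction.
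\end{proof}

\section{Counterexample: almost minimizing rays landing at injective points}\label{sec-disjoint}

\subsection{Two fibrations of one manifold}

Let $N=\bH^3/\Gamma$ be a closed oriented hyperbolic manifold, and let $\ell(c)$ denote the translation length of $c\in\Gamma$. Given $\phi\in H^1(N;\R)$, represent it by a closed 1-form and let $u_\phi:\bH^3\to\R$ be a primitive of the lift. This function is Lipschitz and satisfies $u_\phi(cx)=u_\phi(x)+\phi(c)$. Any continuous function satisfying the same identity differs from $u_\phi$ by a bounded amount.

Call two rational classes {\bf compatible} if they are joined by a path of classes of nowhere vanishing closed 1-forms. By Thurston \cite{thurston-norm}, they then lie in the open cone on a single fibered face. Fried's theorem on such cones gives the following.

\begin{theorem}\label{fried} \cite{thurston-norm,fried}
Let $\phi,\psi$ be compatible. Then a positive multiple of $\phi$ is the class of a fibration of $N$ with connected fiber $\Sigma$. The suspension flow of its pseudo-Anosov monodromy has a cross-section dual to a positive multiple of $\psi$.
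\end{theorem}

Fix such a pair and put $G=\ker\phi=\pi_1(\Sigma)$. This is a nontrivial normal subgroup of infinite index in a cocompact lattice, so $M=\bH^3/G$ is degenerate. The next lemma rests on the description of multiple points as ends of flow lines, which is due to Cannon and Thurston \cite{ct}.

\begin{lemma}\label{sign}
If $r$ lands at $z\in\Lambda_m$, then $u_\phi(r(t))$ and $u_\psi(r(t))$ both tend to $+\infty$ or both tend to $-\infty$.
\end{lemma}

\begin{proof}
Identify $\bH^3$ with $\til\Sigma\times\R$ so that the lifted flow is translation in the second coordinate, which we call height. Up to bounded error, height is a positive multiple of the Lipschitz function $u_\phi$. Since $N$ is compact, flow lines are therefore uniform quasigeodesics. By Theorem \ref{fried}, $u_\phi$ and $u_\psi$ both tend to $+\infty$ along forward flow rays, and to $-\infty$ along backward ones. So it suffices to show that some flow ray lands at $z$, since $r$ then stays at bounded distance from it.

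By Theorem \ref{ct}(2), $z=\lim x_k$ for points $x_k$ on one half-leaf in $\til\Sigma\times\{0\}$. The flow contracts this leaf in one time direction. The flow rays from the $x_k$ in that direction are asymptotic, so they land at a common point $z'$. If $z'\neq z$, these uniform quasigeodesics all meet a fixed compact set. Height is bounded on that set, so they reach it in bounded time. Then the $x_k$ are bounded, which is absurd.
\end{proof}

\begin{prop}\label{criterion}
Suppose that $\phi+\psi$ is represented by a closed 1-form of pointwise norm at most $C$, and that $\phi(c)>C\ell(c)$ for some $c\in\Gamma$. Then $\Lambda_m\cap\Lambda_H^c=\emptyset$.
\end{prop}

\begin{proof}
Choose $o$ on the axis of $c$. The group $G\langle c\rangle$ has finite index in $\Gamma$, so every $x\in\bH^3$ is within bounded distance of some $gc^ko$ with $g\in G$. Then $u_\phi(x)=k\phi(c)+O(1)$, and
$$d_M(\Pi o,\Pi x)\le |k|\,\ell(c)+O(1)=\frac{\ell(c)}{\phi(c)}\,|u_\phi(x)|+O(1).$$
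Let $r$ be the ray from $o$ to a point of $\Lambda_m$. By Lemma \ref{sign}, for large $t$,
$$|u_\phi(r(t))|\le|(u_\phi+u_\psi)(r(t))|\le Ct+O(1).$$
As $C\ell(c)/\phi(c)<1$, the ray $r$ is not almost minimizing. Apply Theorem \ref{survives}(1).
\end{proof}

\subsection{Drilling and filling}

Let $S$ now be a closed surface of genus $3$. Let $a,b\subset S$ be disjoint, non-isotopic, homologous nonseparating curves. The product of Dehn twists $\tau=T_aT_b^{-1}$ acts trivially on homology. Choose a diffeomorphism $f$ in a pseudo-Anosov class that also acts trivially on homology \cite{thurston-surfaces}. At most one power of $f$ takes $a$ to $b$ up to isotopy. After replacing $f$ by a power, we may therefore assume that
\begin{equation}\label{distinct}
\text{the curves $f^k(a),\ f^k(b)$, $k\in\Z$, are pairwise non-isotopic.}
\end{equation}
Put
$$f_n=\tau^n\circ f,\qquad N_n=S\times[0,1]\,/\,(x,1)\sim(f_n(x),0),$$
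and let $X$ be the complement of $(a\cup b)\times\{0\}$ in $N_0$. The next lemma is of a standard type; for a single curve see Long and Morton \cite{long-morton}.

\begin{lemma}\label{hyp}
$X$ has a complete hyperbolic metric of finite volume.
\end{lemma}

\begin{proof}
Since $N_0$ is hyperbolic and $a,b$ are homotopically nontrivial in it, $X$ is irreducible and not Seifert fibered. By Thurston's hyperbolization theorem \cite{kapovich}, it remains to show that an incompressible torus $T\subset X$ is peripheral.

Isotope $T$ in $X$ to meet the fiber $S\times\{0\}$ transversely in as few curves as possible. There is at least one curve, since $\pi_1(S)$ contains no $\Z^2$. By the usual innermost disc argument the curves are essential in $T$ and in $S$. They cut $T$ into incompressible annuli in $S\times[0,1]$. An annulus with both boundary curves on the same side is parallel to an annulus in the fiber \cite{waldhausen}. The latter contains $a$ or $b$, since otherwise we could reduce the number of curves.

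As $\pi_1(N_0)$ contains no $\Z^2$, the torus $T$ lifts to the cyclic cover $S\times\R$. There the link lifts to the curves $f^{-k}(a\cup b)\times\{k\}$. The lifted torus turns back above the highest integer level it meets, and below the lowest. So its intersection curves are homotopic to a link component at each of these two levels. By \eqref{distinct}, the levels and the components coincide.

Hence all the annuli are parallel to annuli of the fiber around a single component, say $a$. On each side of the fiber they are nested. The innermost annulus on either side is bounded by the two intersection curves adjacent to $a$. These two annuli make up $T$, which thus bounds a regular neighborhood of $a$.
\end{proof}

Regluing a fiber by a power of a Dehn twist is a Dehn surgery on the twisting curve \cite{stallings}. So $N_n$ is the filling of $X$ along slopes $(1,\pm n)$ and $(1,\mp n)$, with longitudes given by the fiber. In particular, the meridian of $a$ in $X$ is freely homotopic in $N_n$ to $a^{\pm n}$.

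Thurston's Dehn filling theorem \cite{thurston-notes}, \cite[Chapter E]{bp} says that $N_n$ is hyperbolic for large $n$, and that the metrics can be chosen to converge to the complete metric of $X$ uniformly on compact subsets of $X$. Fix a smooth function $\chi:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. We obtain two facts.
\begin{enumerate}
\item[(F1)] The class $2[dt]\in H^1(N_n;\R)$ has a representative of pointwise norm at most $C$, with $C$ independent of $n$. Indeed, $2\chi'(t)\,dt$ is a fixed form with compact support in $X$.
\item[(F2)] In $N_n$ we have $\ell(a^n)\to0$. Indeed, the meridian of $a$ has arbitrarily short representatives in the cusp of $X$.
\end{enumerate}

\subsection{Example: A manifold in which no almost minimizing ray lands at a multiple point}

\begin{proof}[Proof of Theorem \ref{disjoint}]
Let $\omega$ be a closed 1-form on $S$ with integer periods and $\int_a\omega=1$. Since $\tau$ and $f$ act trivially on cohomology, $\tau^*\omega=\omega+dp$ and $f^*\omega=\omega+dq$ for smooth functions $p,q$. Hence
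$$f_n^*\omega=\omega+dv_n,\qquad v_n=q+\sum_{k=0}^{n-1}p\circ\tau^k\circ f,\qquad \sup|v_n|=O(n).$$
The form $\omega+d(\chi(t)v_n)$ equals $\omega$ near $t=0$ and $f_n^*\omega$ near $t=1$, so it descends to $N_n$. The group $H_1(N_n;\Z)$ is generated by $H_1(S;\Z)$ and one loop on which $dt$ has period $1$. So for a suitable $\theta_n\in[0,1)$ the closed form
$$\Omega_n=\omega+d(\chi(t)v_n)+\theta_n\,dt$$
has integer periods. There is an integer $D$, independent of $n\geq 1$, with $|\Omega_n(\partial_t)|<Dn$ everywhere.

For $|s|\le1$, the form $dt+s\,\Omega_n/(Dn)$ is positive on $\partial_t$, so it vanishes nowhere. The rational classes
$$\phi=[dt]+\frac{[\Omega_n]}{Dn},\qquad \psi=[dt]-\frac{[\Omega_n]}{Dn}$$
are therefore compatible. By (F1), $\phi+\psi=2[dt]$ has a representative of norm at most $C$. By (F2), for large $n$,
$$\phi(a^n)=\frac1D>C\,\ell(a^n).$$
Proposition \ref{criterion} shows that $\Lambda_m$ and $\Lambda_H^c$ are disjoint for $M=\bH^3/\ker\phi$. We saw in Sections \ref{sec-limit} and \ref{sec-never} that both sets are nonempty.
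\end{proof}

\subsection{The gap in the earlier argument}\label{gap}

The proof of $\Lambda_H^c\subset\Lambda_m$ in \cite[Proposition 3.10]{lm} takes a loop $\sigma_t$ of bounded length near $\Pi r(t)$, and a simple closed curve $\alpha_t$ on the boundary of the end that is freely homotopic to it. It joins them by a segment following the ray. It then assumes that lifts of $\alpha_t$, of $\sigma_t$ and of two copies of this segment close up into a quadrilateral.

However, carrying $\sigma_t$ back along the ray gives only some conjugate $g_t$ of $\alpha_t$, and nothing in the argument bounds the conjugating element. When $(g_t|g_t^{-1})$ is bounded along a sequence of distinct $g_t$, Theorem \ref{survives}(3) gives the desired conclusion. In the manifold of Theorem \ref{disjoint}, essential loops of bounded length pass through every point, and so it is this bound that fails along every almost minimizing ray.

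\begin{thebibliography}{JKLO}

\bibitem[Ag]{agol} I. Agol, \emph{Tameness of hyperbolic 3-manifolds}, arXiv:math/0405568.

\bibitem[BP]{bp} R. Benedetti and C. Petronio, \emph{Lectures on hyperbolic geometry}, Springer, 1992.

\bibitem[Bo]{bonahon} F. Bonahon, \emph{Bouts des vari\'et\'es hyperboliques de dimension 3}, Ann. of Math. 124 (1986).

\bibitem[CG]{cg} D. Calegari and D. Gabai, \emph{Shrinkwrapping and the taming of hyperbolic 3-manifolds}, J. Amer. Math. Soc. 19 (2006).

\bibitem[Ca]{canary} R. Canary, \emph{Ends of hyperbolic 3-manifolds}, J. Amer. Math. Soc. 6 (1993).

\bibitem[CT]{ct} J. Cannon and W. Thurston, \emph{Group invariant Peano curves}, Geom. Topol. 11 (2007).

\bibitem[Eb]{eberlein} P. Eberlein, \emph{Geodesic flows on negatively curved manifolds I, II}, Ann. of Math. 95 (1972); Trans. Amer. Math. Soc. 178 (1973).

\bibitem[EO]{eo} P. Eberlein and B. O'Neill, \emph{Visibility manifolds}, Pacific J. Math. 46 (1973).

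\bibitem[FLM]{flm} J. Farre, O. Landesberg and Y. Minsky, \emph{Minimizing laminations in regular covers, horospherical orbit closures, and circle-valued Lipschitz maps}, arXiv:2306.14296.

\bibitem[Fr]{fried} D. Fried, \emph{Fibrations over $S^1$ with pseudo-Anosov monodromy}, Expos\'e 14 in Travaux de Thurston sur les surfaces, Ast\'erisque 66--67 (1979).

\bibitem[He]{hedlund} G. Hedlund, \emph{Fuchsian groups and transitive horocycles}, Duke Math. J. 2 (1936).

\bibitem[JKLO]{jklo} W. Jeon, I. Kapovich, C. Leininger and K. Ohshika, \emph{Conical limit points and the Cannon-Thurston map}, Conform. Geom. Dyn. 20 (2016); arXiv:1401.2638.

\bibitem[Ka]{kapovich} M. Kapovich, \emph{Hyperbolic manifolds and discrete groups}, Birkh\"auser, 2001.

\bibitem[LMj]{lm} C. Lecuire and M. Mj, \emph{Horospheres in degenerate 3-manifolds}, arXiv:1606.07185, version with erratum.

\bibitem[LMo]{long-morton} D. Long and H. Morton, \emph{Hyperbolic 3-manifolds and surface automorphisms}, Topology 25 (1986).

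\bibitem[Mj1]{mj-split} M. Mj, \emph{Cannon-Thurston maps for surface groups}, Ann. of Math. 179 (2014).

\bibitem[Mj2]{mj-kl} M. Mj, \emph{Cannon-Thurston maps for Kleinian groups}, Forum Math. Pi 5 (2017); arXiv:1002.0996.

\bibitem[Ot]{otal} J.-P. Otal, \emph{Courants g\'eod\'esiques et produits libres}, Th\`ese d'\'Etat, Orsay, 1988.

\bibitem[Ru]{rudd} C. G. Rudd, \emph{Stretch laminations and hyperbolic Dehn surgery}, arXiv:2308.16850.

\bibitem[St]{stallings} J. Stallings, \emph{Constructions of fibred knots and links}, Proc. Sympos. Pure Math. 32, Part 2 (1978).

\bibitem[Th1]{thurston-notes} W. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1980.

\bibitem[Th2]{thurston-norm} W. Thurston, \emph{A norm for the homology of 3-manifolds}, Mem. Amer. Math. Soc. 59 (1986), no. 339.

\bibitem[Th3]{thurston-surfaces} W. Thurston, \emph{On the geometry and dynamics of diffeomorphisms of surfaces}, Bull. Amer. Math. Soc. 19 (1988).

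\bibitem[Wa]{waldhausen} F. Waldhausen, \emph{On irreducible 3-manifolds which are sufficiently large}, Ann. of Math. 87 (1968).

\end{thebibliography}

\end{document}
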